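# A short proof of local existence for a compressible liquid with free surface boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lindblad's theorem that Euler's equations for a compressible liquid body in vacuum have a local smooth solution when the data are smooth, compatible and satisfy the physical sign condition. We pose the equations on a mollified and slightly delayed copy of the moving domain, and correct the particle velocity and the boundary condition by one term of Taylor's formula. The delay makes the approximate problem linear on each time step, and the correction keeps the boundary term in the energy identity intact. One uniform estimate then gives the theorem, in every dimension and for a general equation of state.

## 1. Introduction

The velocity $V$ and density $\rho$ of a perfect compressible fluid filling a region $\mathcal D=\bigcup_{0\le t\le T}\{t\}\times\mathcal D_t$, $\mathcal D_t\subset\mathbb R^n$, obey Euler's equations
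$$
\rho(\partial_t+V^k\partial_k)V_j+\partial_jp=0,\qquad(\partial_t+V^k\partial_k)\rho+\rho\operatorname{div}V=0\qquad\text{in }\mathcal D.\tag{1.1}
$$
For a body surrounded by vacuum the region is itself unknown, and on $\partial\mathcal D=\bigcup_t\{t\}\times\partial\mathcal D_t$ one requires
$$
\partial_t+V^k\partial_k\ \text{ is tangent to }\partial\mathcal D,\qquad p=0\ \text{ on }\partial\mathcal D.\tag{1.2}
$$
The fluid is a liquid if its smooth equation of state $p=p(\rho)$ satisfies, for some $\bar\rho>0$,
$$
p(\bar\rho)=0,\qquad p'(\rho)>0\quad\text{for }\rho\ge\bar\rho.\tag{1.3}
$$

The initial data are a bounded domain $\mathcal D_0$ and functions $V_0,\rho_0$ on its closure. As in [L2], the sound speed is understood to be positive: $\rho_0$ takes values in an open interval of positive densities that contains $\bar\rho$ and on which $p'>0$. This is automatic if $\rho_0\ge\bar\rho$. The data determine a formal power series solution $(\tilde V,\tilde\rho)$ of (1.1) in $t$. They satisfy the *compatibility conditions to all orders* if
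$$
(\partial_t+\tilde V^k\partial_k)^j(\tilde\rho-\bar\rho)=0\quad\text{on }\{0\}\times\partial\mathcal D_0,\qquad j=0,1,2,\dots\tag{1.4}
$$
With $\mathcal N$ the outer unit normal, the *physical condition*, or Taylor sign condition, is
$$
\nabla_{\mathcal N}\,p\le-c_0<0\quad\text{on }\partial\mathcal D_t.\tag{1.5}
$$

Lindblad [L2] proved local existence under these assumptions by a Nash–Moser iteration, building on the linear theory in [L1]. Trakhinin [Tr] gave a different Nash–Moser argument. The tangential smoothing of Coutand and Shkoller [CS] led to proofs without Nash–Moser by Coutand, Hole and Shkoller [CHS], by Ginsberg, Lindblad and C. Luo [GLL], and by C. Luo and J. Zhang [LZ1]; see also [GL]. Wang, Zhang and Zhao [WZZ] use an evolution equation for the surface. Miao, Shahshahani and Wu [MSW] reduce a relativistic version to wave equations with a dynamic boundary condition. Recently T. Luo and R. Zhang [LZ2] obtained well-posedness at low regularity in three dimensions with a regularized time discretization.

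Several of these papers give uniqueness and results at finite regularity, which we do not address. Our purpose is a short and self-contained proof of the main theorem of [L2].

**Theorem 1.1.** *Let $p$ be smooth and satisfy (1.3). Let $\mathcal D_0\subset\mathbb R^n$ be a bounded domain with smooth boundary, and let $V_0,\rho_0\in C^\infty(\overline{\mathcal D_0})$ satisfy (1.4), and (1.5) at $t=0$. Then for some $T>0$ the problem (1.1)–(1.2) has a solution with these data that is smooth up to the boundary for $0\le t\le T$. On this interval (1.5) holds with $c_0/2$ in place of $c_0$.*

In [L2] the domain is assumed diffeomorphic to a ball. We do not need this.

Let us explain the idea. Write $x(t,y)$ for the position of the particle $y$. The energy estimate for a tangential derivative $D$ of high order closes because its boundary term is, to leading order, the time derivative of a positive multiple of $(Dx\cdot\mathcal N)^2$. If the coefficients of the equations are computed from an approximation $X$ of $x$, one of the two factors $Dx$ turns into $DX$ and this structure is lost.

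We regard the unknown velocity and enthalpy as values at the point $X$, and transfer them to the point $x$ by a first order Taylor expansion. The transferred velocity moves the particle, and the transferred enthalpy is required to vanish on the boundary. This turns $DX$ back into $Dx$. The smoothing that produces $X$ then needs no symmetry, so we can let it use only the past of $x$. On each short time step the coefficients are therefore known in advance.

The closest earlier proof is that of [LZ1]. It also smooths the flow map, uses Alinhac's good unknown [A], and adds a correction to the particle velocity, a device due to Gu and Wang [GW]. There the approximate problem is nonlinear and is solved by a separate iteration with its own estimates, and the boundary terms require fractional Sobolev norms and a nonlocal correction. Here there is no fixed point iteration and no commutator on the boundary, and no tame or quantitative elliptic estimate is needed. Beyond elementary analysis we use only Borel's lemma, the Sobolev embedding, trace and extension theorems, and regularity for the Neumann problem with smooth coefficients.

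Other ingredients also have precedents. The boundary energy and the use of curl, divergence and tangential derivatives come from Christodoulou and Lindblad [CL]. Subtracting a formal solution is as in [L2]. The delay is Tonelli's device for ordinary differential equations. Taylor corrections of boundary values are used in numerical analysis [BDT], and linearizing at a smoothed copy of the unknown is in the spirit of [H]. A wave equation like the one in section 3 is solved by Galerkin's method in [MSW].

The paper is arranged as follows. In section 2 we introduce the delayed equations and state a linear existence theorem and a uniform estimate. The first is proved in section 3 and the second in sections 4–6. In section 7 we deduce Theorem 1.1.

## 2. Lagrangian coordinates and the delayed equations

Let $\Omega=\mathcal D_0$, with coordinates $y$ and outer unit normal $\nu$. To a map $X:[0,T]\times\overline\Omega\to\mathbb R^n$ with $J=\det(\partial X/\partial y)>0$ we associate $A=(\partial X/\partial y)^{-1}$ and
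$$
\nabla_i=A^a_i\frac{\partial}{\partial y^a},\qquad\operatorname{div}w=\nabla_iw^i,\qquad(\operatorname{curl}w)_{ij}=\nabla_iw_j-\nabla_jw_i,\qquad N_i=A_i^a\nu_a.
$$
The $\nabla_i$ are the derivatives with respect to $X^i$, so they commute. We write $w\cdot\nabla=w^i\nabla_i$, and a subscript $t$ denotes $\partial_t$ at fixed $y$. From $\partial_tA_i^a=-(\nabla_iX_t^j)A_j^a$ and the divergence theorem we have
$$
[\partial_t,\nabla_i]=-(\nabla_iX^j_t)\nabla_j,\qquad\partial_t(w\cdot N)=(w_t-w\cdot\nabla X_t)\cdot N,\tag{2.1}
$$
$$
\int_\Omega\operatorname{div}w\;J\,dy=\int_{\partial\Omega}w\cdot N\;J\,dS.\tag{2.2}
$$

Let $h(\rho)=\int_{\bar\rho}^\rho p'(s)s^{-1}ds$ be the enthalpy and put $\sigma(h)=d\log\rho/dh>0$. We modify $\sigma$ outside a neighborhood of the range of $h(\rho_0)$ so that it is smooth and positive on $\mathbb R$. In terms of the position $x$, velocity $u$ and enthalpy $q$ of the particle $y$, (1.1)–(1.2) read
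$$
x_t=u,\qquad u_t+\nabla q=0,\qquad\sigma(q)q_t+\operatorname{div}u=0,\qquad q|_{\partial\Omega}=0,\qquad\text{where }X=x.\tag{2.3}
$$
The initial values are $(x,u,q)=(y,V_0,h(\rho_0))$.

Our norms include time derivatives. With $\partial=\partial_{t,y}$, let
$$
\|f\|_k=\|f\|_k(t)=\sup_{s\le t}\sum_{|\alpha|\le k}\|\partial^\alpha f(s,\cdot)\|_{L^2(\Omega)},
$$
and let $|f|_k$ be the same expression with $L^\infty$ in place of $L^2$. By Sobolev's inequality, $|f|_k\le C\|f\|_{k+n}$. We call a smooth function *flat* if all its derivatives vanish at $t=0$, and we extend flat functions by zero to $t<0$.

Let $\pi$ be the nearest point projection of a collar of $\partial\Omega$ onto $\partial\Omega$. Let $\chi(y)$ be a smooth cutoff supported in the collar and equal to $1$ on $\partial\Omega$. Put
$$
\Pi f(t,y)=f(t,y)-\chi(y)f(t,\pi(y)).
$$
Then $\Pi f$ vanishes on $\partial\Omega$, and $\Pi f=f$ if $f$ vanishes there. By the chain rule and the trace theorem,
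$$
|\Pi f|_k\le C|f|_k,\qquad\|\Pi f\|_k\le C\|f\|_{k+1}.\tag{2.4}
$$

By Borel's lemma there are $\tilde V,\tilde h\in C_0^\infty(\mathbb R^{1+n})$ whose Taylor series in $t$ on $\{0\}\times\overline\Omega$ are those of the formal velocity and enthalpy. Let $x^0$ be the flow of $\tilde V$, and on $[0,1]\times\overline\Omega$ put
$$
u^0=x^0_t,\qquad q^0=\Pi\big(\tilde h(t,x^0)\big).
$$
By (1.4) the boundary value of $\tilde h(t,x^0)$ is flat, so $\Pi$ changes this function only by a flat one. Hence $(x^0,u^0,q^0)$ has the given initial values, satisfies the first and last equations of (2.3) exactly, and satisfies the other two up to flat errors.

**Lemma 2.1.** *For $0<\varepsilon\le1$ there is a linear operator $S$ on flat functions, commuting with $\partial_t$, with the following properties. The restriction of $f$ to $t\le\tau$ determines $Sf$ as a flat function on $t\le\tau+\varepsilon$. For $j,k\ge0$, with constants independent of $\varepsilon$ and $t$,*
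$$
\|Sf\|_{k+j}(t)\le C\varepsilon^{-j}\|f\|_k(t-\varepsilon),\qquad\|f-Sf\|_k(t)\le C\varepsilon^4\|f\|_{k+4}(t).\tag{2.5}
$$

*Proof.* Let $\mathcal E$ be a linear extension operator that is bounded from $H^k(\Omega)$ to $H^k(\mathbb R^n)$ for every $k\ge0$ [S, Ch. VI]. Choose $\varphi\in C_0^\infty((1,2)\times\mathbb R^n)$ with integral $1$ and vanishing moments of orders $1,2,3$. This is possible because monomials are linearly independent on any open set. Put
$$
Sf(t,y)=\int\varphi(s,z)\,(\mathcal Ef)(t-\varepsilon s,y-\varepsilon z)\,ds\,dz.
$$
The first estimate follows by letting $j$ derivatives fall on the kernel of this convolution. The second follows from Taylor's formula with integral remainder of order four and Minkowski's inequality. ∎

We now define the approximate problem for the unknowns $(x,u,q)$. Let
$$
X=x^0+S(x-x^0),\qquad Q=q^0+S(q-q^0),\tag{2.6}
$$
and write
$$
H=\Pi Q,\qquad\eta=x-X.
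$$
From now on $\nabla$, $\operatorname{div}$, $\operatorname{curl}$, $J$ and $N$ refer to this $X$. The equations are
$$
u_t+\nabla q=F,\qquad\text{where }F_i=(X_t-u)\cdot\nabla_iX_t,\tag{2.7}
$$
$$
\sigma(Q)\,q_t+\operatorname{div}u=0,\tag{2.8}
$$
$$
x_t=u+\eta\cdot\nabla X_t,\tag{2.9}
$$
$$
q+\eta\cdot\nabla H=0\quad\text{on }\partial\Omega.\tag{2.10}
$$
The terms with $\eta$ are the Taylor corrections. The small term $F$ is included so that (2.7) can be integrated with a potential, as in Weber's classical form of Euler's equations.

By a *solution* we always mean a smooth one for which $x-x^0$, $u-u^0$ and $q-q^0$ are flat. We measure it by
$$
M_k(t)=\|x-x^0\|_k+\|u-u^0\|_k+\|q-q^0\|_k.
$$
We shall need the *coordinate condition* and the *physical condition*
$$
\Big|\frac{\partial X}{\partial y}-I\Big|\le\frac12\quad\text{in }\Omega,\qquad\gamma:=-\nu^a\partial_aH\ge\frac{c_0}{2\bar\rho}\quad\text{on }\partial\Omega,\tag{2.11}
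$$
where the matrix norm is the operator norm. Since $H$ vanishes on the boundary,
$$
\nabla H=-\gamma N\quad\text{on }\partial\Omega.\tag{2.12}
$$

Theorem 1.1 will follow from the next two results. In the first, $X$ and $Q$ are prescribed, so the equations are linear.

**Theorem 2.2.** *Let $X,Q$ be given on $[0,T]\times\overline\Omega$, $T\le1$. Suppose that $X-x^0$ and $Q-q^0$ are flat and that (2.11) holds. Then (2.7)–(2.10) have exactly one solution on $[0,T]$.*

**Theorem 2.3.** *Let $r=2n+12$, $k>r$ and $K>0$. There is a constant $C_k(K)$, independent of $\varepsilon$ and of $T\le1$, such that every solution of (2.6)–(2.10) on $[0,T]$ for which (2.11) holds and $M_{k-1}(T)\le K$ satisfies $M_k(T)\le C_k(K)$.*

## 3. Existence for the linear equations

*Proof of Theorem 2.2.* Equation (2.9) is the linear ordinary differential equation
$$
\eta_t-\eta\cdot\nabla X_t=u-X_t,\qquad\eta|_{t=0}=0.
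$$
It determines $\eta$ from $u$, and $\eta$ is flat when $u-u^0$ is. By (2.1) it gives $\partial_t(\eta\cdot N)=(u-X_t)\cdot N$. By (2.12), condition (2.10) says that $q/\gamma=\eta\cdot N$ on $\partial\Omega$. Both sides vanish at $t=0$, so (2.10) is equivalent to
$$
(q/\gamma)_t=(u-X_t)\cdot N\quad\text{on }\partial\Omega.\tag{3.1}
$$

For given $q$, (2.7) is a linear ordinary differential equation for $u$. Let $\hat u$ be its solution with $q=q^0$ and initial value $V_0$. Since $u^0$ satisfies the same equation up to a flat error, $\hat u-u^0$ is flat. Any $q$ with $q-q^0$ flat can be written as $q=q^0-\psi_t$ with a unique flat $\psi$. By (2.1),
$$
\partial_t\nabla_i\psi+\nabla\psi\cdot\nabla_iX_t=\nabla_i\psi_t,
$$
so the corresponding solution of (2.7) is $u=\hat u+\nabla\psi$. Equations (2.8) and (3.1) become
$$
\sigma(Q)\psi_{tt}-\operatorname{div}\nabla\psi=f\quad\text{in }\Omega,\qquad(\psi_t/\gamma)_t+N\cdot\nabla\psi=g\quad\text{on }\partial\Omega.\tag{3.2}
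$$
Here $f=\sigma(Q)q^0_t+\operatorname{div}\hat u$ and $g=(X_t-\hat u)\cdot N$ are flat. The theorem therefore follows from the next lemma. ∎

**Lemma 3.1.** *For flat $f$ and $g$, the problem (3.2) has exactly one flat solution.*

*Proof.* The constants in this proof may depend on any number of derivatives of the coefficients and of $f,g$. By (2.2), the weak form of (3.2) is
$$
m(\psi_{tt},\phi)+b(\psi_t,\phi)+a(\psi,\phi)=L(\phi),\qquad\phi\in H^1(\Omega),\tag{3.3}
$$
where
$$
m(\psi,\phi)=\int_\Omega\sigma(Q)\psi\phi\,Jdy+\int_{\partial\Omega}\gamma^{-1}\psi\phi\,JdS,\qquad b(\psi,\phi)=\int_{\partial\Omega}(\gamma^{-1})_t\,\psi\phi\,JdS,
$$
$$
a(\psi,\phi)=\int_\Omega\nabla\psi\cdot\nabla\phi\,Jdy,\qquad L(\phi)=\int_\Omega f\phi\,Jdy+\int_{\partial\Omega}g\phi\,JdS.
$$
Since $\gamma>0$, $m(\phi,\phi)$ is comparable to $\|\phi\|^2_{L^2(\Omega)}+\|\phi\|^2_{L^2(\partial\Omega)}$.

Restrict $\psi(t)$ and $\phi$ to a finite dimensional subspace of $H^1$. Then (3.3) is a linear system of ordinary differential equations, and its solution with zero data vanishes to infinite order at $t=0$. Put $\psi_j=\partial_t^j\psi$ and
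$$
e_j=m(\psi_{j+1},\psi_{j+1})+a(\psi_j,\psi_j)+\|\psi_j\|_{L^2}^2,\qquad z_j=\sum_{i<j}\binom ji a^{(j-i)}(\psi_i,\psi_j),
$$
where $a^{(i)}$ is the $i$-th time derivative of the form $a$.

We claim that $e_j\le C_j$ on $[0,T]$, independently of the subspace. Assume this for all smaller indices, so that $|z_j|\le Ce_j^{1/2}$. Differentiate (3.3) $j$ times and take $\phi=\psi_{j+1}$. The leading terms give $e_j'/2$ up to an error bounded by $Ce_j$. All other terms are bounded by $C(1+e_j)$, except for $\sum_{i<j}\binom jia^{(j-i)}(\psi_i,\psi_{j+1})$. This sum differs from $z_j'$ by at most $C(1+e_j)$. Hence
$$
(e_j+2z_j)'\le C(1+e_j).
$$
Integrating and absorbing $z_j$ gives $e_j\le C+C\int_0^te_j$, and Grönwall's inequality proves the claim.

Take an increasing sequence of subspaces with dense union and pass to a weak limit. We obtain a solution $\psi\in C^\infty([0,T];H^1)$ of (3.3) all of whose time derivatives vanish at $t=0$. At each time it is the weak solution of the Neumann problem
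$$
\psi-\operatorname{div}\nabla\psi=f+\psi-\sigma(Q)\psi_{tt},\qquad N\cdot\nabla\psi|_{\partial\Omega}=g-(\psi_t/\gamma)_t.
$$
For integers $s\ge1$, the left sides define an isomorphism from $H^{s+1}(\Omega)$ onto $H^{s-1}(\Omega)\times H^{s-1/2}(\partial\Omega)$; see [Ta, Ch. 5, §7]. It depends smoothly on $t$, and hence so does its inverse. Thus $\psi\in C^\infty([0,T];H^s)$ implies $\psi\in C^\infty([0,T];H^{s+1})$, and $\psi$ is smooth.

For the difference of two solutions, taking $\phi=\psi_t$ gives $e_0'\le Ce_0$. This proves uniqueness. ∎

## 4. Estimates for the coordinate and the curl

In sections 4–6 we fix a solution as in Theorem 2.3. Constants $C$ may depend on $k$, $K$, the data and $(x^0,u^0,q^0)$, but not on $\varepsilon$ or $T$. Put
$$
M=1+M_k(t),\qquad R=\Big(1+\int_0^tM^2\,ds\Big)^{1/2},\qquad U=(u,q),\qquad\bar U=(X_t,H).
$$
Our goal is the inequality $M\le CR$. We write $O(M)$ for a function with $\|\cdot\|_0\le CM$, and similarly $O(R)$.

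Let $l=\lfloor(k+1)/2\rfloor$. Since $k\ge2n+13$, we have $l+5+n\le k-1$. Hence Sobolev's inequality, (2.4) and (2.5) give
$$
|(x,X,U,Q,H)|_{l+5}+\|(x,X,U,Q)\|_{k-1}\le C,\qquad\|(x,X,U,Q)\|_k\le CM.\tag{4.1}
$$

All products are estimated by one rule. If at most $k+1$ derivatives are distributed over several factors, then at most one factor receives more than $l$ of them. We take that factor in $L^2$ and the others in $L^\infty$. In particular,
$$
\|\Phi(f)\|_j\le C(1+\|f\|_j),\qquad j\le k+1,\tag{4.2}
$$
if $|f|_l\le C$ and $f$ takes values in a fixed compact set near which $\Phi$ is smooth. By (2.11) this applies to $A$ as a function of $\partial X/\partial y$.

**Lemma 4.1.** *We have*
$$
|\eta|_l+|U-\bar U|_l\le C\varepsilon^4,\qquad\|X\|_{k+1}+\|\nabla\bar U\|_{k+1}\le C\varepsilon^{-4}.\tag{4.3}
$$

*Proof.* Since $\eta=(1-S)(x-x^0)$ and $q-Q=(1-S)(q-q^0)$, Sobolev's inequality and (2.5) give $|\eta|_{l+1}+|q-Q|_{l+1}\le C\varepsilon^4$. By (2.9) and (2.10),
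$$
u-X_t=\eta_t-\eta\cdot\nabla X_t,\qquad q-H=\Pi(q-Q)-(1-\Pi)(\eta\cdot\nabla H).
$$
This proves the first estimate. By (2.5), $\|(X,Q)\|_{k+3}\le C\varepsilon^{-4}$, so $\|\bar U\|_{k+2}\le C\varepsilon^{-4}$ by (2.4). The second estimate now follows from (4.2). ∎

The two powers of $\varepsilon$ cancel in products. If $|f|_l\le C\varepsilon^4$ and $\|f\|_k\le CM$, then
$$
\partial^\alpha f\;\partial^\beta\nabla\bar U=O(M)\qquad\text{for }|\alpha|\le k,\quad|\alpha|+|\beta|\le k+1.\tag{4.4}
$$
Indeed, if $|\beta|\le l$ the second factor is bounded, by (4.1). Otherwise $|\alpha|\le l$, and the $L^2$ norm is at most $C\varepsilon^4\varepsilon^{-4}$. In particular (4.4) holds for $f=\eta$.

At $t=0$ all derivatives of $x,X,u,q,Q,H$ agree with the corresponding derivatives of $x^0,u^0,q^0$, and so do not depend on $\varepsilon$. For any expression $f$ formed from them, integration in time therefore shows that
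$$
\|f_t\|_j\le CM\quad\text{implies}\quad\|f\|_j\le CR.\tag{4.5}
$$

**Lemma 4.2.** *We have*
$$
\|x_t\|_k+\|X_t\|_k+\|F\|_k\le CM,\tag{4.6}
$$
$$
\|x\|_k+\|X\|_k+\|F\|_{k-1}+\|\operatorname{curl}u\|_{k-1}\le CR.\tag{4.7}
$$

*Proof.* The bound for $x_t$ follows from (2.9) and (4.4) with $f=\eta$. It implies the bound for $X_t=u^0+S(x_t-u^0)$. In view of (4.3) we may then use (4.4) with $f=X_t-u$, which bounds $F$. This proves (4.6).

Since $\operatorname{curl}\nabla q=0$, equation (2.7) gives
$$
\partial_t\operatorname{curl}u=\operatorname{curl}F+[\partial_t,\operatorname{curl}]u.
$$
By (2.1) the right side is a smooth function of the first order $y$-derivatives of $X,X_t,u,F$. Hence $\|\partial_t\operatorname{curl}u\|_{k-1}\le CM$ by (4.2) and (4.6). Now (4.7) follows from (4.5). ∎

## 5. The tangential vector fields and the energy estimate

Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and vanish on $\partial\Omega$ with nonzero gradient. Let $\mathcal S$ be the family of vector fields
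$$
d\,\partial_a,\qquad(\partial_ad)\,\partial_b-(\partial_bd)\,\partial_a,\qquad1\le a,b\le n.
$$
They span $\mathbb R^n$ at interior points and the tangent space of $\partial\Omega$ at boundary points, and they commute with $\partial_t$. Let $\mathcal T=\mathcal S\cup\{\partial_t\}$.

Fix a product $D$ of $k$ fields from $\mathcal T$, and define the good unknown
$$
G=(v,P)=D\big(U+\eta\cdot\nabla\bar U\big)-Dx\cdot\nabla\bar U.
$$
By (2.9), $v=Dx_t-Dx\cdot\nabla X_t$. By (2.10), $P=-Dx\cdot\nabla H$ on $\partial\Omega$. So (2.1) and (2.12) give the exact identities
$$
v\cdot N=\zeta_t,\qquad P=\gamma\zeta\qquad\text{on }\partial\Omega,\qquad\text{where }\zeta=Dx\cdot N.\tag{5.1}
$$
These identities are the purpose of the Taylor corrections. In the interior, $G$ behaves as though $D$ commuted with $\nabla$.

**Lemma 5.1.** *We have $G_t=DU_t+O(M)$ and $\nabla G=D\nabla U+O(M)$.*

*Proof.* Let $\tilde G=DU-DX\cdot\nabla U$. Since $x=X+\eta$,
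$$
G-\tilde G=\big[D(\eta\cdot\nabla\bar U)-D\eta\cdot\nabla\bar U\big]+DX\cdot\nabla(U-\bar U).
$$
In the bracket at most $k-1$ derivatives fall on $\eta$, so the bracket and its first derivatives are $O(M)$ by (4.4). By (4.3), the $\|\cdot\|_1$ norm of the last term is at most $C\|X\|_{k+1}|U-\bar U|_2\le C$. Thus $\|G-\tilde G\|_1\le CM$, and it suffices to prove the lemma for $\tilde G$.

By (4.6),
$$
\tilde G_t-DU_t=-DX_t\cdot\nabla U-DX\cdot\partial_t\nabla U=O(M).
$$
Next apply $D$ to the chain rule $\partial_aU=\partial_aX^i\,\nabla_iU$. This gives
$$
\partial_aDU=(\partial_aDX^i)\nabla_iU+\partial_aX^i\,D\nabla_iU+O(M).
$$
To see that the remainder is $O(M)$, note first that $[D,\partial_a]$ has order at most $k$. In the other omitted terms each of $\partial_aX$ and $\nabla U$ receives at most $k-1$ derivatives, and $\|\nabla U\|_{k-1}\le CM$ by (4.2).

Since also $DX^i\,\partial_a\nabla_iU=O(M)$, we obtain $\partial_a\tilde G=\partial_aX^i\,D\nabla_iU+O(M)$. Multiplication by $A$ completes the proof. ∎

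**Lemma 5.2.** *We have $\|DU\|_0\le CR$.*

*Proof.* Apply $D$ to (2.7) and (2.8). We have $DF=O(M)$ by (4.6), and $D(\sigma(Q)q_t)=\sigma(Q)Dq_t+O(M)$ by (4.1) and (4.2). Lemma 5.1 therefore gives
$$
v_t+\nabla P=O(M),\qquad\sigma(Q)P_t+\operatorname{div}v=O(M).\tag{5.2}
$$
Let
$$
E=\int_\Omega\big(|v|^2+\sigma(Q)P^2\big)Jdy+\int_{\partial\Omega}\gamma\zeta^2\,JdS.
$$
By (2.11) and (4.1), the weights $J$, $\sigma(Q)$ and $\gamma$ lie between positive constants and have bounded time derivatives. Hence (5.2) gives
$$
E'\le-2\int_\Omega\operatorname{div}(Pv)\,Jdy+2\int_{\partial\Omega}\gamma\zeta\zeta_t\,JdS+C(E+M^2).
$$
The two integrals cancel, by (2.2) and (5.1). Since $E(0)\le C$, Grönwall's inequality gives $E\le CR^2$, so $G=O(R)$. Finally $G-DU=O(R)$, by Lemma 5.1 and (4.5). ∎

## 6. Estimates for the normal derivatives

**Lemma 6.1.** *Every vector field $w$ satisfies the pointwise bound*
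$$
|\partial_yw|\le C\Big(|\operatorname{div}w|+|\operatorname{curl}w|+\sum_{Z\in\mathcal S}|Zw|\Big).
$$

*Proof.* Suppose the right side vanishes at a point. Then the matrix $\nabla w$ is symmetric and trace free. It has rank at most one, because $\mathcal S$ spans at least a hyperplane. Hence it is zero. The right side is therefore a norm on the matrix $\partial_yw$. This norm depends continuously on $(y,\partial X/\partial y)$, which lies in a fixed compact set by (2.11). ∎

*Proof of Theorem 2.3.* For $0\le j\le k$, let $Y_j$ be the sum of the norms $\|\partial_y^\alpha DU\|_0$ over all $|\alpha|=j$ and all products $D$ of $k-j$ fields from $\mathcal T$. By Lemma 5.2, $Y_0\le CR$.

Let $j<k$ and $B=\partial_y^\alpha D$, where $|\alpha|=j$ and $D$ is now a product of $k-1-j$ fields from $\mathcal T$. Since $\|U\|_{k-1}\le C$, commuting $Z$ past $\partial_y^\alpha$ gives
$$
\|ZBU\|_0\le Y_j+C,\qquad Z\in\mathcal T.\tag{6.1}
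$$
The commutator $[B,\nabla]U$ contains at most $k-1$ derivatives of $U$ and at most $k$ of $X$, so it is $O(R)$ by (4.7). Similarly $\|[B,\sigma(Q)]q_t\|_0\le C$. Applying $B$ to (2.7), (2.8) and $\operatorname{curl}u$, and using (4.7), we find
$$
\nabla Bq=-\partial_tBu+O(R),\qquad\operatorname{div}Bu=-\sigma(Q)\,\partial_tBq+O(R),\qquad\operatorname{curl}Bu=O(R).
$$
By (6.1) and Lemma 6.1 with $w=Bu$, it follows that $\|\partial_yBU\|_0\le C(Y_j+R)$. Hence $Y_{j+1}\le C(Y_j+R)$, and by induction $Y_j\le CR$ for all $j$.

Since $\partial_t\in\mathcal T$, the $Y_j$ contain all derivatives of $U$ of order $k$. Thus $\|U\|_k\le CR$. Together with the bound for $x$ in (4.7), this gives
$$
M(t)^2\le C+C\int_0^tM^2\,ds.
$$
Grönwall's inequality completes the proof. ∎

## 7. The physical and coordinate conditions and the passage to the limit

*Proof of Theorem 1.1.* At $t=0$ we have $\partial x^0/\partial y=I$, and $-\nu^a\partial_aq^0\ge c_0/\bar\rho$ on $\partial\Omega$ by (1.5). Since $H-q^0=\Pi(Q-q^0)$, the estimates (2.4) and (2.5) give
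$$
|X-x^0|_1(t)+|H-q^0|_1(t)\le CM_r(t-\varepsilon).
$$
We can therefore fix $T_0\in(0,1]$ and $\delta>0$, independent of $\varepsilon$, such that
$$
M_r(\tau)\le\delta\quad\text{implies (2.11) for }0\le t\le\min(\tau+\varepsilon,T_0).\tag{7.1}
$$
Choose $0<T\le T_0$ with $T\,C_{r+1}(\delta)\le\delta/2$.

We claim that for every $\varepsilon$ the system (2.6)–(2.10) has a solution on $[0,T]$ with $M_r(T)\le\delta$. Suppose we have a solution on $[0,\tau]$ with $M_r(\tau)\le\delta$. For $\tau=0$ there is nothing to assume. Let $\tau'=\min(\tau+\varepsilon,T)$.

By Lemma 2.1, (2.6) already determines $X$ and $Q$ on $[0,\tau']$, and by (7.1) they satisfy (2.11) there. Theorem 2.2 gives a solution of (2.7)–(2.10) on $[0,\tau']$. By uniqueness it extends the previous one, so it also satisfies (2.6).

If $t\le\tau'$ and $M_r(t)\le\delta$, then flatness and Theorem 2.3 give
$$
M_r(t)\le t\,M_{r+1}(t)\le T\,C_{r+1}(\delta)\le\delta/2.
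$$
Since $M_r$ is continuous and $M_r(0)=0$, it follows that $M_r(\tau')\le\delta/2$. After finitely many steps we reach $T$, which proves the claim.

Theorem 2.3 and induction on $k$ now bound every $M_k(T)$ independently of $\varepsilon$. By Sobolev's inequality and the Arzelà–Ascoli theorem, $(x,u,q)$ converges in $C^\infty([0,T]\times\overline\Omega)$ along a sequence $\varepsilon\to0$. By (2.4) and (2.5), $x-X$ and $q-Q$ tend to zero in $C^\infty$, while $H$ stays bounded. In the limit, (2.9) becomes $x_t=u$, so that $F=0$, and (2.10) becomes $q|_{\partial\Omega}=0$. Thus the limit is a smooth solution of (2.3) with the given initial values.

Finally, decrease $T$ so that $q$ stays in the set where $\sigma$ was not modified and $x(t,\cdot)$ is an embedding of $\overline\Omega$. The latter is possible because $x(0,\cdot)$ is the identity and embeddings form an open set in $C^1$. Then
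$$
\mathcal D_t=x(t,\Omega),\qquad V(t,x(t,y))=u(t,y),\qquad h\big(\rho(t,x(t,y))\big)=q(t,y)
$$
define a smooth solution of (1.1)–(1.2) with the given data. After one more decrease of $T$, (1.5) holds with $c_0/2$ by continuity. ∎
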